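# A short proof of the Cartan-projection characterizations of Anosov representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorems of Guéritaud, Guichard, Kassel and Wienhard that characterize Anosov representations by the Cartan projection and construct their boundary maps. The hard step, transversality, is reduced to one telescoping sum. The same sum shows that a representation of a hyperbolic group is Anosov as soon as its root gaps exceed $2\log|\gamma|$ by an amount tending to infinity, and this threshold is sharp. We also reprove their characterization by the Lyapunov projection.

## 1. Results

Let $\Gamma$ be a word hyperbolic group, with word length $|\gamma|$ and boundary $\partial\Gamma$. We assume that $\Gamma$ is infinite, the finite case being trivial. As in [GGKW], $G$ is a noncompact real reductive group, a finite union of components of the real points of an algebraic group, acting on its Lie algebra $\mathfrak g$ by inner automorphisms. Let $\rho:\Gamma\to G$ be a representation.

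Fix a Cartan decomposition $G=K\exp(\overline{\mathfrak a}^+)K$, with Cartan projection $\mu$, and a nonempty subset $\theta$ of the set $\Delta$ of simple restricted roots. Let $\Sigma_\theta^+$ be the set of positive roots outside the span of $\Delta\smallsetminus\theta$. Let $P^\pm$ be the normalizer of $\mathfrak u^\pm=\bigoplus_{\alpha\in\Sigma_\theta^+}\mathfrak g_{\pm\alpha}$. "Anosov" means Anosov with respect to $P^+=P_\theta$; the definition is recalled in §5. Put
$$T(g)=\min_{\alpha\in\theta}\alpha(\mu(g)).$$

Two maps $\xi^\pm:\partial\Gamma\to G/P^\pm$ are *transverse* if $(\xi^+(\eta),\xi^-(\eta'))$ lies in the $G$-orbit of $(P^+,P^-)$ whenever $\eta\ne\eta'$. They are *dynamics-preserving* if, for each $\gamma$ of infinite order with attracting point $\gamma^+\in\partial\Gamma$, both points $\xi^\pm(\gamma^+)$ are attracting fixed points of $\rho(\gamma)$, meaning that the derivative there has spectral radius $<1$. A *good pair* is a continuous, equivariant, transverse, dynamics-preserving pair.

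**Theorem A.** *The following are equivalent.*

1. *$\rho$ is Anosov.*
2. *There is a good pair, and $T(\rho\gamma)\to\infty$ as $|\gamma|\to\infty$.*
3. *There is a good pair, and there are $c,C>0$ with $T(\rho\gamma)\ge c|\gamma|-C$ for all $\gamma$.*
4. *There are $\kappa,\kappa'>0$ such that every geodesic ray $(\gamma_n)$ from $1$ satisfies*
$$\alpha\big(\mu(\rho\gamma_{n+k})-\mu(\rho\gamma_n)\big)\ge\kappa k-\kappa'\qquad(\alpha\in\Sigma_\theta^+,\ n,k\ge0).\tag{CLI}$$
5. *$T(\rho\gamma)-2\log|\gamma|\to+\infty$ as $|\gamma|\to\infty$.*
6. *Every geodesic ray $(\gamma_n)$ from $1$ satisfies $\liminf T(\rho\gamma_n)/n>0$.*

**Theorem B.**

- (i) *If $T(\rho\gamma)\ge2\log|\gamma|-C$ for all $\gamma\neq1$, there are continuous equivariant maps $\xi^\pm:\partial\Gamma\to G/P^\pm$.*
- (ii) *If moreover $T(\rho\gamma^n)-2\log n\to+\infty$ for every $\gamma$ of infinite order, these maps are dynamics-preserving.*
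- (iii) *If moreover each geodesic ray satisfies* (CLI), *with constants that may depend on the ray, then these maps are transverse and $\rho$ is Anosov.*

The equivalence of (1)–(4) is [GGKW, Theorem 1.3], and Theorem B is [GGKW, Theorem 1.1]. Both are proved in §§2–5. The companion result [GGKW, Theorem 1.7] is proved in §6.

### Previous proofs

The main difficulty is to deduce transversality from the growth of $\mu$. I know of four approaches.

- Guéritaud–Guichard–Kassel–Wienhard [GGKW, §5.6] expand long products of orthogonal matrices entry by entry, partition the resulting index paths, and estimate the pieces using (CLI) for all roots of $\Sigma_\theta^+$.
- Kapovich–Leeb–Porti obtained overlapping characterizations [KLP1]. They proved that linear growth of $T$ suffices, through a higher-rank Morse lemma based on asymptotic cones [KLP2].
- Bochi–Potrie–Sambarino [BPS] gave the simplest route I know. They apply the theorem of Bochi–Gourmelon [BG], whose proof uses Oseledets' multiplicative ergodic theorem.
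- Quas–Thieullen–Zarrabi [QTZ] reproved the Bochi–Gourmelon theorem without ergodic theory, by a multi-step bootstrap on approximate fast and slow subspaces. Zhu [Z] adapted this method to representations.

The papers [KLP2, BPS] also deduce that $\Gamma$ is hyperbolic. Here, as in [GGKW], hyperbolicity is a hypothesis.

### What is new

We prove directly that the norm is almost multiplicative along geodesics, by summing a mixed second difference of $\log\|\cdot\|$ over a rectangle (Proposition 2). Transversality is then immediate. This reverses the order of [QTZ], where almost multiplicativity is deduced from transversality. The argument needs only the singular value decomposition.

Three further steps of [GGKW] become simpler.

- Proposition 2 also gives Theorem B(ii), without the Jacobson–Morozov theorem or Kostant's lemma.
- A pigeonhole argument replaces the reordering lemma in (1)⇒(4).
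- In §6, a trace inequality replaces the theorems of Abels–Margulis–Soifer and Benoist.

To my knowledge, the sufficiency of (5) and of (6) is new. Tsouvalas [T] has a criterion with a logarithmic gap, but it requires a further condition on $2\mu(\rho\gamma)-\mu(\rho\gamma^2)$. Condition (5) is sharp: for $s>0$, the representation $n\mapsto\left(\begin{smallmatrix}1&sn\\0&1\end{smallmatrix}\right)$ of $\mathbb Z$ has $T=2\log|n|+2\log s+o(1)$ and is not Anosov.

We use no theorem about Anosov representations or dominated splittings. The background is standard Lie theory [Kn], standard hyperbolic geometry [BH, G], and the flow space that enters the definition.

## 2. The key estimate

Let $V$ be a Euclidean space of dimension at least $2$, and write $*$ for transposition. For $A\in\mathrm{GL}(V)$, let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values and $r_1\ge r_2\ge\cdots$ the moduli of the eigenvalues. Call $A$ *proximal* if $r_1>r_2$. Put
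$$\varepsilon(A)=\frac{\sigma_2(A)}{\sigma_1(A)}=\frac{\|\Lambda^2A\|}{\|A\|^2}.$$
A singular value decomposition gives unit vectors $u(A),w(A)$ with
$$\Big\|\frac{A}{\|A\|}-u(A)\,w(A)^*\Big\|=\varepsilon(A).\tag{2.1}$$
We write $\angle$ for the angle between the lines spanned by two vectors.

**Lemma 1.** *Uniformly for $X,Y$ in a compact subset of $\mathrm{GL}(V)$ and for all $A\in\mathrm{GL}(V)$,*
$$\log\|XAY\|=\log\|A\|+\log\|Xu(A)\|+\log\|Y^*w(A)\|+O(\varepsilon(A)),\tag{2.2}$$
$$\angle\big(u(XAY),Xu(A)\big)+\angle\big(w(XAY),Y^*w(A)\big)=O(\varepsilon(A)).\tag{2.3}$$

*Proof.* By (2.1), the matrices $XAY/\|A\|$ and $(Xu(A))(Y^*w(A))^*$ differ by $O(\varepsilon(A))$. Their norms are bounded above and away from $0$, so taking logarithms of norms gives (2.2).

Now normalize both matrices and apply (2.1) to $XAY$, noting that $\varepsilon(XAY)=O(\varepsilon(A))$. We get two rank-one matrices of norm $1$ at distance $O(\varepsilon(A))$. Comparing their column spaces and their row spaces gives (2.3). ∎

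In the next statement, a word in matrices also stands for its product.

**Proposition 2.** *Let $\mathcal W$ be a set of words with letters in a compact subset of $\mathrm{GL}(V)$, closed under taking blocks of consecutive letters. Let $\psi(n)$ be the supremum of $\varepsilon$ over its words of length $n$. If $\psi(n)=o(n^{-2})$, there is $\delta>0$ such that*
$$\|AB\|\ge\delta\,\|A\|\,\|B\|$$
*whenever the concatenated word $AB$ belongs to $\mathcal W$.*

*Proof.* Write $A=X_1\cdots X_k$ and $B=X_{k+1}\cdots X_n$. Put $f(i,j)=\log\|X_{i+1}\cdots X_j\|$, with $f(i,i)=0$. Apply (2.2) to the block $X_{i+1}\cdots X_j$, with $X\in\{I,X_i\}$ and $Y\in\{I,X_{j+1}\}$. In the alternating sum of these four formulas, the main terms cancel:
$$f(i-1,j)+f(i,j+1)-f(i-1,j+1)-f(i,j)=O(\psi(j-i)).$$
Sum over the rectangle $1\le i\le k\le j\le n-1$. The left side telescopes to $f(0,k)+f(k,n)-f(0,n)$. At most $p+1$ pairs in the rectangle have $j-i=p$. Hence
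$$\log\frac{\|A\|\,\|B\|}{\|AB\|}\le R(n):=C\sum_{p<n}(p+1)\psi(p).\tag{2.4}$$

It remains to see that $R$ is bounded, which is obvious if $\psi$ decays exponentially. In general the hypothesis gives $R(n)=o(\log n)$. Since $\|\Lambda^2(\cdot)\|$ is submultiplicative, (2.4) gives
$$\varepsilon(AB)\le e^{2R(n)}\varepsilon(A)\,\varepsilon(B).$$
Cutting words in the middle, we obtain $\psi(n)\le n^{-4+o(1)}$. So $R$ is bounded. ∎

**Corollary 3.** *If $\varepsilon(A^n)=o(n^{-2})$, then $A$ is proximal.*

*Proof.* Proposition 2, applied to the powers of $A$, gives $\|A^{kn}\|\ge\delta^{k-1}\|A^n\|^k$. Taking $k$-th roots and letting $k\to\infty$ yields $r_1^n\ge\delta\|A^n\|$. Therefore
$$(r_2/r_1)^n\le\|\Lambda^2A^n\|/r_1^{2n}\le\delta^{-2}\varepsilon(A^n)\to0.\qquad∎$$

## 3. From $G$ to matrices

We use two classical facts. First,
$$\|\mu(hgh')-\mu(g)\|\le\|\mu(h)\|+\|\mu(h')\|\tag{3.1}$$
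for a Weyl-invariant Euclidean norm on $\mathfrak a$. Second, the big Bruhat cell $\Omega=P^-P^+/P^+=\exp(\mathfrak u^-)P^+/P^+$ is open and dense in the compact manifold $G/P^+$.

Let $L=P^+\cap P^-$ and $K_L=K\cap L$. The Cartan projection $\mu_L:L\to\mathfrak a$ of $L$ is determined by
$$l\in K_L\exp(\mu_L(l))K_L,\qquad \alpha(\mu_L(l))\ge0\ \text{ for }\alpha\in\Delta\smallsetminus\theta.$$

The following reduction is standard (compare [GW, §4]); we include a proof. Give $\mathfrak g$ an inner product with $\mathrm{Ad}(g)^*=\mathrm{Ad}(\Theta g^{-1})$, where $\Theta$ is the Cartan involution. Put $N=\dim\mathfrak u^+$. Let $z$ be a unit vector spanning $\Lambda^N\mathfrak u^+\subset\Lambda^N\mathfrak g$, and let $V$ be the span of $Gz$. From now on $G$, and $\Gamma$ through $\rho$, act on this space $V$.

**Lemma 4.**

- (a) *The maps $gP^+\mapsto g(\mathbb Rz)$ and $gP^-\mapsto g(z^\perp)$ embed $G/P^+$ and $G/P^-$ in the spaces of lines and of hyperplanes of $V$. A pair is transverse if and only if the line is not contained in the hyperplane.*
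- (b) *For $g\in G$, we have $\varepsilon(g)=e^{-T(g)}$. For $l\in L$ and $\alpha\in\theta$,*
$$a(l):=\log\frac{\|lz\|}{\|l|_{z^\perp}\|}\le\alpha(\mu_L(l)).$$
- (c) *A point of $G/P^+$ is an attracting fixed point of $g$ if and only if $g$ is proximal and the point is its top eigenline. The same holds in $G/P^-$, for the matrix $(g^{-1})^*$ and the line normal to the hyperplane.*

*Proof.* (a) The stabilizer of $\mathbb Rz$ is $P^+$ by definition, so that of $z^\perp$ is $\Theta P^+=P^-$. This gives the embeddings.

By $G$-invariance it suffices to consider a pair $(gP^+,P^-)$. It is transverse exactly when $gP^+\in\Omega$, and then $gz\notin z^\perp$. Conversely, suppose $gz\notin z^\perp$, and take $Y$ in the interior of $\overline{\mathfrak a}^+$. By the description of the weights in the next paragraph, $\exp(nY)g(\mathbb Rz)\to\mathbb Rz$. Since $\Omega$ is open and $\exp(\mathfrak a)$-invariant, $gP^+\in\Omega$.

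(b) As $\Omega$ is dense, $\exp(\mathfrak u^-)z$ spans $V$. So if $\chi$ is the weight of $z$, every weight of $\mathfrak a$ on $z^\perp$ is $\chi$ minus a nonempty sum of roots in $\Sigma_\theta^+$. Each $\chi-\alpha$ with $\alpha\in\theta$ occurs, because $\mathfrak g_{-\alpha}$ does not stabilize $\mathbb Rz$. Since $K$ acts orthogonally and $\mathfrak a$ symmetrically, both claims follow from the Cartan decompositions.

(c) The top eigenline of a proximal matrix is attracting in $\mathbb P(V)$, hence in any invariant submanifold containing it.

Conversely, conjugate so that the attracting point is $\mathbb Rz$, with $gz=rz$. There is $q<1$ such that $\angle(g^nx,z)=O(q^n)$ for all $x=\exp(X)z$ with $X\in\mathfrak u^-$ small. For such $x$ we have $\|g^{n+1}x\|/\|g^nx\|\to|r|$, and therefore
$$\limsup\operatorname{dist}(g^nx,\mathbb Rz)^{1/n}\le q|r|.$$
These vectors $x$ span $V$, since $X\mapsto\exp(X)z$ is polynomial. So $g$ has spectral radius less than $|r|$ on $V/\mathbb Rz$. Applying $\Theta$ gives the statement for $G/P^-$. ∎

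For $g=k\exp(\mu(g))k'$ with $k,k'\in K$, we take $u(g)=kz$ and $w(g)=k'^{-1}z$. Thus $\mathbb Ru(g)\in G/P^+$ and $w(g)^\perp\in G/P^-$.

## 4. Boundary maps

Put $\psi(n)=\max_{|\gamma|=n}\varepsilon(\gamma)$.

### Proof of Theorem B(i)

This is the usual Cauchy argument [R, GGKW]. By hypothesis, $\sum\psi(n)<\infty$. Suppose that $\gamma$ and $\gamma'$ have Gromov product at least $n$ at $1$. Geodesics from $1$ to $\gamma$ and to $\gamma'$ then have their $n$-th vertices a uniformly bounded distance apart. Apply (2.3) between these two vertices, and along each later edge of the two geodesics. This gives
$$\angle\big(u(\gamma),u(\gamma')\big)+\angle\big(w(\gamma^{-1}),w(\gamma'^{-1})\big)\le C\sum_{p\ge n}\psi(p).$$
Hence the limits
$$\xi^+(\eta)=\lim_{\gamma\to\eta}\mathbb Ru(\gamma)\in G/P^+,\qquad \xi^-(\eta)=\lim_{\gamma\to\eta}w(\gamma^{-1})^\perp\in G/P^-\tag{4.1}$$
exist and are continuous in $\eta\in\partial\Gamma$. They are equivariant by (2.3), applied to $h\gamma$ and $\gamma^{-1}h^{-1}$ with $h\in\Gamma$ fixed. ∎

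### Proof of Theorem B(ii)

Let $\gamma$ have infinite order. By Corollary 3, both $\gamma$ and $\gamma^{-1}$ are proximal. The normalized powers of a proximal matrix converge, up to sign, to a multiple of its top spectral projection. So by (2.1), $\mathbb Ru(\gamma^n)$ tends to the top eigenline of $\gamma$, and $\mathbb Rw(\gamma^{-n})$ tends to that of $(\gamma^{-1})^*$. Since $\gamma^n\to\gamma^+$, Lemma 4(c) concludes. ∎

### Proof of (5)⇒(2)

Cyclic subgroups of $\Gamma$ are undistorted, so (5) implies the hypotheses of B(i) and B(ii). It remains to show that the maps (4.1) are transverse.

Let $\eta\ne\eta'$. By equivariance, we may assume that a geodesic $(\gamma_n)_{n\in\mathbb Z}$ from $\eta'$ to $\eta$ has $\gamma_0=1$. Condition (5) says that $\psi(n)=o(n^{-2})$, so Proposition 2 applies to the geodesic words. Together with (2.1), it gives
$$\delta\le\frac{\|\gamma_{-n}^{-1}\gamma_n\|}{\|\gamma_{-n}^{-1}\|\,\|\gamma_n\|}=\big|\langle w(\gamma_{-n}^{-1}),u(\gamma_n)\rangle\big|+o(1).$$
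Letting $n\to\infty$ shows that $\xi^+(\eta)\not\subset\xi^-(\eta')$. ∎

### Proof of (6)⇒(3)

Let $E_k\subset\partial\Gamma$ be the set of endpoints of geodesic rays from $1$ that satisfy $T(\rho\gamma_n)\ge n/k-k$ for all $n$. These sets are closed by a diagonal argument. They increase with $k$, and they cover $\partial\Gamma$ by (6). By Baire's theorem, some $E_k$ has nonempty interior.

If $\Gamma$ is nonelementary, it acts minimally on the compact space $\partial\Gamma$, so $FE_k=\partial\Gamma$ for some finite $F\subset\Gamma$. If $\partial\Gamma$ has two points, this holds with $F=\{1\}$ and $k$ large.

Every $\gamma$ lies uniformly close to a ray from $1$. Indeed, $\gamma$ lies on a bi-infinite geodesic, and the ideal triangle this geodesic forms with $1$ is thin. That ray is in turn uniformly close to a ray $(f\gamma_n)$, where $f\in F$ and $(\gamma_n)$ is one of the rays defining $E_k$. Thus $\gamma=f\gamma_nf'$ for some $n$, with $|f|$ and $|f'|$ bounded. By (3.1),
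$$T(\rho\gamma)\ge|\gamma|/k-O(1).$$
In particular (5) holds, so the maps (4.1) form a good pair. ∎

The Baire argument is needed only for ray-dependent constants. Under (4), $E_k=\partial\Gamma$ for large $k$.

## 5. The Anosov property

### The definition

The flow space $\mathcal G$ of $\Gamma$ [G, M] is a proper metric space with a proper cocompact isometric action of $\Gamma$, whose orbit maps are quasi-isometries. It carries a flow $\varphi_t$ that commutes with $\Gamma$ and whose lines are uniform quasi-geodesics. The endpoint map $v\mapsto(v^+,v^-)$ induces a homeomorphism from $\mathcal G/\mathbb R$ to the space of pairs of distinct points of $\partial\Gamma$.

An element $\gamma$ of infinite order translates its *axis*, the flow line from $\gamma^-$ to $\gamma^+$, by a positive time. The union of the axes is dense, because the pairs $(\gamma^+,\gamma^-)$ are dense.

A continuous equivariant transverse pair defines a flow-invariant map $\mathcal G\to G/L$, namely $v\mapsto(\xi^+(v^+),\xi^-(v^-))$. The fibre $L/K_L$ is a nonpositively curved symmetric space, so this map has a continuous equivariant lift $v\mapsto b(v)K_L\in G/K_L$. The representatives $b(v)\in G$ are chosen arbitrarily. Put
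$$l(v,t)=b(v)^{-1}b(\varphi_tv)\in L,\qquad m(v,t)=\mu_L(l(v,t)).$$
Then $m$ is continuous and $\Gamma$-invariant, and
$$l(v,t+s)=l(v,t)\,l(\varphi_tv,s).\tag{5.1}$$
The representation $\rho$ is *Anosov* if there are such a pair and constants $c,C>0$ with
$$\alpha(m(v,t))\ge ct-C\qquad(\alpha\in\theta,\ v\in\mathcal G,\ t\ge0).\tag{5.2}$$
This is Labourie's definition [L], in the form used in [GW] and [GGKW, §2.5.2]. By cocompactness, it does not depend on the lift.

Fix a compact set $D$ with $\Gamma D=\mathcal G$. Call $(v,t,\gamma)$ a *return* if $v\in D$, $t\ge0$ and $\varphi_tv\in\gamma D$. For returns, $|\gamma|\to\infty$ uniformly as $t\to\infty$. Equivariance of the lift gives
$$\rho(\gamma)=b(v)\,l(v,t)\,h,\qquad\text{with $b(v)$ and $h$ in a fixed compact subset of }G.\tag{5.3}$$

Finally, put $a(v,t)=a(l(v,t))$, with $a$ as in Lemma 4(b). This function is continuous and $\Gamma$-invariant. Since $L$ preserves $\mathbb Rz$ and $z^\perp$, (5.1) gives $a(v,t+s)\ge a(v,t)+a(\varphi_tv,s)$. Therefore:

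> **(∗)** If $a(v,t_0)\ge1$ for some $t_0>0$ and all $v$, then $\rho$ is Anosov.

Indeed, in that case $a(v,t)\ge t/t_0-O(1)$, and Lemma 4(b) gives (5.2).

### Proof of (2)⇒(1)

This is a scalar form of the connectedness argument of [GGKW, §4.4]. For $l\in L$, the numbers $\|lz\|$ and $\|l|_{z^\perp}\|$ are two entries in the list of singular values of $l$, and one of them is the largest. Hence $|a(l)|\ge T(l)$. By (2), (5.3) and (3.1), there is $t_0>0$ such that
$$|a(v,t)|\ge1\qquad\text{for all $v$ and all }t\ge t_0.$$

Suppose that $v$ lies on the axis of $\gamma$, so that $\gamma v=\varphi_pv$ with $p>0$. Then $g=b(v)^{-1}\rho(\gamma)b(v)$ lies in $L$, and $a(v,np)=a(g^n)$. The pair is dynamics-preserving, so by Lemma 4(c), $g$ is proximal with top eigenline $\mathbb Rz$. Thus $a(v,np)\to+\infty$.

By continuity, $a(v,\cdot)$ cannot change sign on $[t_0,\infty)$, so $a(v,t_0)\ge1$. By density of the axes, this holds for every $v$. Now apply (∗). ∎

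### Proof of (1)⇒(4)

As in [GGKW, §5.7], we compare singular values along the flow. The singular values of $M(v,t)=\mathrm{Ad}(l(v,t))|_{\mathfrak u^+}$ are the numbers $e^{\beta(m(v,t))}$ for $\beta\in\Sigma_\theta^+$, with multiplicities. Each such $\beta$ is a sum of simple roots, at least one of them in $\theta$. So by (5.2), after enlarging $C$, all these singular values are at least $e^{ct-C}$.

Fix $v$ and put $f_i(t)=\log\sigma_i(M(v,t))-ct$ for $1\le i\le N$. From (5.1) and the inequality $\sigma_i(AB)\ge\sigma_i(A)\sigma_N(B)$, we get
$$f_i(t')\ge f_i(t)-C\qquad(t'\ge t\ge0).$$

Fix $\alpha\in\Sigma_\theta^+$. At each time $t$, the continuous function $f(t)=\alpha(m(v,t))-ct$ equals one of the $N$ numbers $f_i(t)$. Suppose that $f$ dropped by more than $NC$ over some interval. The intermediate value theorem would give $N+1$ successive times with a drop of more than $C$ from each to the next. Two of these times would share an index $i$, contradicting the last display. Hence
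$$\alpha\big(m(v,t')-m(v,t)\big)\ge c(t'-t)-NC\qquad(t'\ge t\ge0).\tag{5.4}$$

For $t\ge C/c$, (5.2) puts $m(v,t)$ in $\overline{\mathfrak a}^+$, so $m(v,t)=\mu(l(v,t))$. For smaller $t$, both are bounded. By (5.3) and (3.1), every return therefore satisfies
$$\mu(\rho\gamma)=m(v,t)+O(1).\tag{5.5}$$

Let $(\gamma_n)$ be a geodesic ray from $1$ to $\eta$. Choose $\eta'$ whose visual distance from $\eta$ is at least half the diameter of $\partial\Gamma$. The flow line from $\eta'$ to $\eta$ meets a fixed compact set, at $v$ say. By the Morse lemma, its forward half fellow-travels the ray, with uniform constants. So, if $D$ was chosen large enough, there are returns $(v,t_n,\gamma_n)$ with $t_n$ nondecreasing and
$$t_{n+k}-t_n\ge c'k-C',$$
where $c',C'>0$ do not depend on the ray. Now (5.4) and (5.5) give (4). ∎

### End of the proofs of Theorems A and B

The implications (4)⇒(6) and (3)⇒(5) are trivial. We have thus proved
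$$(5)\Rightarrow(2)\Rightarrow(1)\Rightarrow(4)\Rightarrow(6)\Rightarrow(3)\Rightarrow(5),$$
which is Theorem A. The hypothesis of B(iii) implies (6), hence (1) and (5). Under (5), the maps (4.1) were shown to be transverse. This proves B(iii). ∎

## 6. The Lyapunov projection

This section is not needed for Theorems A and B. Let $\lambda(g)=\lim\mu(g^n)/n$ and $|\gamma|_\infty=\lim|\gamma^n|/n$. By Lemma 4(b) and the spectral radius formula,
$$T_\infty(g):=\min_{\alpha\in\theta}\alpha(\lambda(g))=\log\frac{r_1(g)}{r_2(g)}.$$

**Theorem C** ([GGKW, Theorem 1.7]). *The following are equivalent.*

- (a) *$\rho$ is Anosov.*
- (b) *There is a good pair, and $T_\infty(\rho\gamma)\to\infty$ as $|\gamma|_\infty\to\infty$.*
- (c) *There is a good pair, and there is $c>0$ with $T_\infty(\rho\gamma)\ge c|\gamma|_\infty$ for all $\gamma$.*

Kassel and Potrie [KP] later removed the good pair from (c). We do not use their result.

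*Proof.* Applying Theorem A(3) to powers gives (a)⇒(c), and (c)⇒(b) is trivial. Assume (b). If $\Gamma$ is virtually $\langle\gamma\rangle$, then $\gamma^{\pm1}$ are proximal, so A(2) holds. Assume from now on that $\Gamma$ is nonelementary.

**Step 1: a trace inequality.** As in [GGKW], we use a semisimplification. Put the representation $\pi$ of $\Gamma$ on $\Lambda^2V$ in block triangular form with irreducible diagonal blocks, and let $\pi_0$ be its block diagonal part. The algebra spanned by $\pi_0(\Gamma)$ is semisimple, so the form $\operatorname{tr}(XY)$ is nondegenerate on it. Hence, for any finite $F\subset\Gamma$ whose image spans this algebra,
$$\|\pi_0(\gamma)\|\le C_F\max_{f\in F}|\operatorname{tr}\pi(\gamma f)|\le C_F'\max_{f\in F}r_1(\gamma f)\,r_2(\gamma f).\tag{6.1}$$
Every left translate of such a set $F$ also spans.

**Step 2: comparison with the flow.** Put $J(v,t)=\|l(v,t)z\|$. This is a positive, continuous, $\Gamma$-invariant multiplicative cocycle. We claim that, uniformly over returns,
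$$\|\pi_0(\gamma)\|=o\big(J(v,t)^2\big)\qquad\text{as }t\to\infty.\tag{6.2}$$

By compactness, it suffices to treat a sequence of returns $(v_n,t_n,\gamma_n)$ with $t_n\to\infty$, $v_n\to v$ and $\gamma_n^{-1}\to\zeta\in\partial\Gamma$. Then $\gamma_n\to v^+$. The orbit of $\zeta$ is infinite, so after translating $F$ we may assume that $\zeta\notin Fv^+$.

Fix $f\in F$. We have $\gamma_nf\to v^+$ and $(\gamma_nf)^{-1}\to f^{-1}\zeta\ne v^+$. In a hyperbolic group, this implies that $|\gamma_nf|_\infty=|\gamma_nf|-O(1)\to\infty$ and that $(\gamma_nf)^+\to v^+$. In particular, (b) gives $r_2(\gamma_nf)=o(r_1(\gamma_nf))$.

Let $x_n$ be a unit top eigenvector of $\gamma_nf$. It spans $\xi^+((\gamma_nf)^+)$, which tends to $\xi^+(v^+)$. The linear form $\phi_n=\langle z,b(v_n)^{-1}\,\cdot\,\rangle$ has norm bounded away from $0$, and its kernel $\xi^-(v_n^-)$ tends to $\xi^-(v^-)$. By transversality, $|\phi_n(x_n)|$ is bounded away from $0$ for large $n$. On the other hand, (5.3) gives
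$$r_1(\gamma_nf)\,|\phi_n(x_n)|=\big|\langle z,\,l(v_n,t_n)\,h_nfx_n\rangle\big|=O(J(v_n,t_n)),$$
since $L$ preserves $\mathbb Rz$ and $z^\perp$. So $r_1(\gamma_nf)=O(J(v_n,t_n))$, and (6.1) gives (6.2).

**Step 3: conclusion.** Choose $t_0>0$ such that $\|\pi_0(\gamma)\|\le\frac14J(v,t_0)^2$ for all returns $(v,t_0,\gamma)$. Only finitely many $\gamma$ occur in these returns, and $J(\cdot,t_0)$ is bounded away from $0$. Rescaling the basis block by block leaves $\pi_0$ unchanged and makes the off-diagonal blocks of these finitely many matrices as small as we like. In a suitable basis, we therefore have
$$\|\pi(\gamma)\|\le\tfrac12J(v,t_0)^2\qquad\text{for all returns }(v,t_0,\gamma).$$

Cut a flow segment of length $kt_0$ into $k$ translates of such returns, and multiply these inequalities. By (5.3), the element $l=l(v,kt_0)$ satisfies
$$e^{-a(l)}\|lz\|^2=\|lz\|\,\|l|_{z^\perp}\|\le\|\Lambda^2l\|\le C\,2^{-k}\|lz\|^2,$$
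with $C$ independent of $v$ and $k$. So for $k$ large, $a(v,kt_0)\ge1$ for all $v$, and (∗) gives (a). ∎

**Further credit.** The four-term cancellation in Proposition 2 is a three-matrix form of the idea behind the avalanche principle of Goldstein and Schlag [GS]. That principle sums along a chain of consecutive blocks and assumes control of the angles between them. Here we sum over all blocks that straddle one cut, and no assumption on angles is needed.
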